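\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ONE}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\PN}{\mathsf P_N}
\newcommand{\QN}{\mathsf Q_N}
\newcommand{\dy}{\mathsf d_y}
\newcommand{\TT}{\mathsf T}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\allowdisplaybreaks

\begin{document}
\title{Exponential mixing for stochastic viscous and hyperviscous conservation laws on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}
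\maketitle

\begin{abstract}
We study the damped conservation law on the real line with dissipation $(-\partial_{xx})^\gamma$ and a white-in-time force, for which only polynomial mixing rates were known. We prove exponential mixing in two settings: (a) any $\gamma\ge1$, a class of fluxes containing all polynomials of degree below the $L^2$-critical value $4\gamma-1$, and finitely many forced modes of an arbitrary basis; and (b) $\gamma=1$, a general flux of polynomial growth, and no non-degeneracy condition. In (b) the exponent of the rate is optimal. The force needs no regularity or decay beyond $L^2$. The proof of (a) rests on a modified energy, which yields exponential moments for a super-quadratic power of $\|u\|_{L^\infty}$.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider the randomly forced conservation law
\begin{equation}\label{eq:main}
u_t+au+\nu(-\partial_{xx})^{\gamma}u+\bigl(F(u)\bigr)_x=h+\partial_tW,\qquad W=\sum_{j\ge1}b_j\beta_j(t)e_j(x),\quad x\in\R .
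\end{equation}
Here $a,\nu>0$, $\gamma\ge1$, $\{e_j\}$ is an orthonormal basis of $L^2(\R)$, and the $\beta_j$ are independent Brownian motions. The choice $\gamma=1$, $F=u^2/2$ gives the damped Burgers equation. For $\gamma>1$ the equation is hyperviscous, and the maximum principle is lost. We ask how fast the law of the solution forgets the initial condition.

For $\gamma=1$ on the circle, the ergodic theory goes back to \cite{Sin91,EKMS00}, and general fluxes are treated through the $L^1$-contraction in \cite{Bor13,DV15}. On the line, the undamped Burgers equation with a spatially homogeneous force is studied in \cite{BCK14,BL19,DGR21}. These works use structures that hyperviscosity destroys.

For square-integrable white forces on unbounded domains, Nersesyan and Zhao \cite{NZ24a} combined coupling with a weighted Foia\c s--Prodi estimate and proved exponential mixing for the Ginzburg--Landau equation. Extensions of their method give polynomial rates for the Navier--Stokes \cite{NZ24b}, wave \cite{Gao24}, Schr\"odinger \cite{NP26} and hyperviscous Burgers \cite{Gao26} equations. Zhao \cite{Zha26} replaced the weighted estimates by asymptotic compactness for Navier--Stokes flow in a pipe, again with a polynomial rate.

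The closest work is that of Gao and Li \cite{GL26}. For $|F'(u)|\lesssim|u|^p$ with $p<\gamma$ or $p=\gamma=1$, they prove polynomial mixing for \eqref{eq:main}. They assume that the noise is $H^\gamma$-regular and has finite weighted norms, that $h$ lies in the span of the first $N$ forced modes, and, if $\gamma=1$, that $\{e_j\}$ is an unconditional basis of a Sobolev space. We obtain an exponential rate, remove these assumptions, and reach the range $p<4\gamma-2$. This is the $L^2$-subcritical range, in which the energy estimate gives global solutions; cf.\ \cite{GMP09}. For $\gamma=1$ we also remove the non-degeneracy of the noise and the bound on $p$.

There are two obstacles to an exponential rate. The first is that the flux contributes super-quadratic terms to weighted energies, whose exponential moments are then unavailable. We use decay at infinity only through a \emph{first} moment, by a tail estimate in the style of \cite{Wan99}. This suffices to contract a H\"older-type distance with a small exponent, within the framework of \cite{Hai02,HMS11,BKS20}. The use of asymptotic compactness together with a linear feedback and a localized Poincar\'e inequality also appears in \cite{Zha26}.

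The second obstacle is more serious. Two solutions may separate at the rate $\|u\|_{L^\infty}^{2\gamma p/(2\gamma-1)}$, whereas the energy provides exponential moments only for quadratic quantities. Heuristically, a wave of height $R$ must break and then dissipate energy at the rate $R^{p+2}$. We turn this into a modified energy that controls $\int\|u\|_{L^\infty}^\sigma\,dt$ for every $\sigma<p+2$. This is enough precisely when $p<4\gamma-2$. The correction to the energy is a sum of two-entropy interaction functionals. Such functionals come from Tartar's div--curl argument \cite{Tar79}; they and related identities were used for Besov estimates in \cite{Ott09,GP13,GJO15}. The new feature is to regularize each amplitude level at its own viscous length, so that the errors can be absorbed without a maximum principle.

Section~\ref{sec:result} states the results. Section~\ref{sec:coupling} contains the well-posedness theory, the abstract criterion and the auxiliary process. Section~\ref{sec:FP} proves the Foia\c s--Prodi estimate, and Section~\ref{sec:energy} the energy estimates. The main results are proved in Section~\ref{sec:proof}. The appendix lists some functional inequalities.

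\subsection*{Notation}
We write $H=L^2(\R)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The norms of $H^r$ and $L^\infty$ are $\|\cdot\|_r$ and $\|\cdot\|_\infty$, and $D^r$ is the Fourier multiplier $|\xi|^r$. The projection onto $\mathrm{span}\{e_1,\dots,e_N\}$ is $\PN$, and $\QN=I-\PN$. Fix an even real Schwartz function $\phi$ with $\ONE_{[-1,1]}\le\hat\phi\le\ONE_{[-2,2]}$. Put $\phi_\lambda=\lambda^{-1}\phi(\cdot/\lambda)$, $S_\lambda u=\phi_\lambda*u$ and $S=S_1$.

The transition function is $P_t(u,\cdot)$. The dual-Lipschitz metric $\|\cdot\|_L^*$ is defined by test functions on $H$ with $\sup|f|+\mathrm{Lip}(f)\le1$. For a cost $d$, $\mathsf W_d(\mu,\mu')$ is the infimum of $\EE\,d(\xi,\xi')$ over all couplings of $\mu$ and $\mu'$. Constants $c,C>0$ and those implicit in $\lesssim$ may change from line to line.

\section{Main result}\label{sec:result}
We assume that $F\in C^1(\R)$, that $F'$ is locally Lipschitz, and that for some $p\ge1$
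\begin{equation}\tag{H1}\label{H1}
|F''(r)|\le C(1+|r|)^{p-1}\quad\text{for a.e. }r.
\end{equation}
Without loss of generality $F(0)=0$. The second assumption is
\begin{equation}\tag{H2}\label{H2}
p<4\gamma-2,\quad\text{and one of the following holds:}
\end{equation}
\begin{itemize}
\item[(a)] $p\le3/2$, or $p\le2$ and $\gamma>3/2$;
\item[(b)] for $|r|\ge r_0$, $F$ is $C^3$, $|F''(r)|\ge c|r|^{p-1}$ and $|F'''(r)|\le C|r|^{p-2}$.
\end{itemize}
Every polynomial of degree less than $4\gamma-1$ satisfies \eqref{H1} and \eqref{H2}. So do $|u|^{p+1}$ and $|u|^pu$ for $1\le p<4\gamma-2$. On the force we assume only that
\begin{equation}\tag{H3}\label{H3}
h\in H,\qquad |b_j|\le\bar b_j,\qquad \sum_{j\ge1}\bar b_j^2<\infty .
\end{equation}
The majorant $\{\bar b_j\}$ is fixed in advance, so that the integer $N$ below does not depend on the choice of the $b_j$.

\begin{theorem}\label{thm:main}
Let $a,\nu>0$ and $\gamma\ge1$, and assume \eqref{H1}--\eqref{H3}. There is $N\ge1$, depending only on $a,\nu,\gamma,F,h,\{e_j\}$ and $\{\bar b_j\}$, with the following property. If $b_j\ne0$ for $1\le j\le N$, then \eqref{eq:main} has a unique invariant measure $\mu\in\mathcal P(H)$, and there are $c,C>0$ such that
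\begin{equation}\label{eq:mix}
\|P_t(u_0,\cdot)-\mu\|_L^*\le C(1+\|u_0\|)e^{-ct},\qquad t\ge0,\ u_0\in H.
\end{equation}
\end{theorem}

For the classical viscosity more is true. Let $H_\infty=H\cap C_0(\R)$, with norm $\|\cdot\|+\|\cdot\|_\infty$.

\begin{theorem}\label{thm:classical}
Let $a,\nu>0$ and $\gamma=1$. Assume \eqref{H1}, with any $p\ge1$, and \eqref{H3}; the $b_j$ may all vanish. Let $X=H$ if $p<2$ and $X=H_\infty$ otherwise. Any two solutions with initial data $u_0,v_0\in X$ and the same noise satisfy
\begin{equation}\label{eq:sync}
\EE\|u(t)-v(t)\|\le C(1+\|u_0\|+\|v_0\|)^2(1+t)e^{-at},\qquad t\ge0 .
\end{equation}
There is a unique invariant measure $\mu\in\mathcal P(X)$, and
\[
\|P_t(u_0,\cdot)-\mu\|_L^*\le C(1+\|u_0\|^2)(1+t)e^{-at},\qquad t\ge0,\ u_0\in X.
\]
\end{theorem}

\begin{corollary}
The damped viscous Burgers equation on $\R$ is mixing in $H$ at the rate $(1+t)e^{-at}$ for every $h\in H$, every orthonormal basis and every $\{b_j\}\in\ell^2$.
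\end{corollary}

The exponent $a$ cannot be improved, and Theorem~\ref{thm:classical} fails for every $\gamma>1$.

\begin{proposition}\label{prop:sharp}
(i) In the setting of either theorem, $\sup\|P_t(u_0,\cdot)-\mu\|_L^*\ge\frac12e^{-at}$ for all $t\ge0$, where the supremum is over $u_0\in C_c^\infty$ with $\|u_0\|\le1$.

(ii) Let $a,\nu>0$, $\gamma>1$, $F=u^2/2$ and $b_j\equiv0$. There is $h\in\bigcap_rH^r$ for which \eqref{eq:main} has two distinct steady states.
\end{proposition}

\begin{remark}
In the notation of \cite{GL26}, $\gamma=1+\kappa$ and $p=1+\kappa_1$. Their flux hypothesis includes the global $\kappa_1$-H\"older continuity of $F''$. For non-constant $F$ it forces $\kappa_1\le1$, and hence implies \eqref{H1} and \eqref{H2}(a). So Theorem~\ref{thm:main} covers their main theorem as stated. If their hypothesis is read as a growth bound with $\kappa_1>1$, we cover the fluxes satisfying (b). For $\gamma=2$, the admissible degree of a polynomial flux rises from $2$ to $6$.
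\end{remark}

\begin{remark}
For $\gamma>1$ we do not treat the endpoint $p=4\gamma-2$, nor subcritical fluxes that satisfy neither (a) nor (b). We give no quantitative bound on $N$.
\end{remark}

\section{Coupling method}\label{sec:coupling}
Until Section~\ref{sec:classical} we assume \eqref{H1}--\eqref{H3}. Put
\[
A=a+\nu D^{2\gamma},\qquad \gamma_*=\frac{2\gamma}{2\gamma-1},\qquad s=\frac p{2\gamma-1}<2 .
\]
Then $p\gamma_*=p+s$ and $\langle Au,u\rangle\gtrsim\|u\|_\gamma^2$. We shall need the equation with an additional progressively measurable force $g$:
\begin{equation}\label{eq:g}
du+\bigl(Au+F(u)_x\bigr)dt=(h+g)\,dt+dW,\qquad \|g(t)\|\le g_*\le1 .
\end{equation}

\subsection{Well-posedness}
Let $\XX_T=C([0,T];H)\cap L^2(0,T;H^\gamma)$. The next result does not use (a) or (b).

\begin{proposition}\label{prop:wp}
For each $u_0\in H$, equation \eqref{eq:g} has a unique solution with paths in $\XX_T$ for all $T$. For $g=0$ the solutions depend continuously on $u_0$ and form a Feller Markov family.
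\end{proposition}

\begin{proof}
By \eqref{eq:interp}, $\XX_T$ embeds into $L^{2\gamma}(0,T;H^1)\cap L^{4\gamma}(0,T;L^\infty)$, uniformly in $T$. The energy estimate for $y_t+Ay=f_x+f_1$ therefore gives
\[
\|y\|_{\XX_T}\lesssim\|y(0)\|+\|f\|_{L^{\gamma_*}(0,T;H)}+\|f_1\|_{L^1(0,T;H)} .
\]
For $T\le1$, \eqref{H1} and H\"older's inequality give
\begin{equation}\label{eq:lip}
\|F(u)-F(v)\|_{L^{\gamma_*}(0,T;H)}\lesssim T^{\frac{4\gamma-2-p}{4\gamma}}\bigl(1+\|u\|_{\XX_T}+\|v\|_{\XX_T}\bigr)^p\|u-v\|_{\XX_T}.
\end{equation}
The stochastic convolution $z(t)=\int_0^te^{-(t-r)A}dW$ belongs to $\XX_T$ almost surely \cite{DPZ14}. The contraction principle yields a unique local solution $u=z+y$. Its existence time is bounded below in terms of $\|u_0\|$ and $\|z\|_{\XX_1}$, and it is locally Lipschitz in $(u_0,z)$.

Apply It\^o's formula to $\|S_\lambda u\|^2$ and let $\lambda\to0$. The flux term tends to a multiple of $\int\langle F(u),u_x\rangle\,dt=0$, since $F(u)\in L^{\gamma_*}_tH$ and $u_x\in L^{2\gamma}_tH$. We obtain
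\begin{equation}\label{eq:ito}
d\|u\|^2+2\langle Au,u\rangle dt=\Bigl(2\langle u,h+g\rangle+\sum b_j^2\Bigr)dt+2\langle u,dW\rangle ,
\end{equation}
which excludes blow-up. The Markov property follows from uniqueness.
\end{proof}

The other It\^o and energy identities below are justified by the same mollification.

\subsection{An abstract coupling criterion}
We use a form of the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite[Theorem 4.8]{HMS11}, and recall its short proof. Write $E(u,v)=\|u\|^2+\|v\|^2$.

\begin{theorem}\label{thm:harris}
Let $P_t$ be a Feller transition function on $H$ with $\int\|v\|^2P_t(u,dv)\le e^{-at}\|u\|^2+K_0$, where $K_0>0$. Let $d:H\times H\to[0,1]$ be continuous, with $d(u,v)\ge1\wedge\|u-v\|$. Assume the following two properties.

\textbf{Recurrence.} For all large $t$, $\sup_{E(u,v)\le4K_0}\mathsf W_d(P_t(u,\cdot),P_t(v,\cdot))<1$.

\textbf{Squeezing.} There are $T>0$ and $\alpha<1$ such that $\mathsf W_d(P_T(u,\cdot),P_T(v,\cdot))\le\alpha d(u,v)$ whenever $d(u,v)<1$.

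Then there is a unique invariant measure, and \eqref{eq:mix} holds.
\end{theorem}

\begin{proof}
Optimal couplings can be chosen measurably \cite[Corollary 5.22]{Vil09}. Hence $P_T$ does not increase $\mathsf W_d$, and squeezing holds at all multiples of $T$. Choose a multiple $t_*$ with $e^{-at_*}\le1/8$ at which the recurrence supremum is at most $1-\epsilon<1$. Let $\tilde d^{\,2}=d\cdot(1+\beta E)$. By the Cauchy--Schwarz inequality,
\[
\mathsf W_{\tilde d}\bigl(P_{t_*}(u,\cdot),P_{t_*}(v,\cdot)\bigr)^2\le \mathsf W_d\bigl(P_{t_*}(u,\cdot),P_{t_*}(v,\cdot)\bigr)\bigl(1+\beta E(u,v)/8+2\beta K_0\bigr).
\]
The right side is at most $\tilde d(u,v)^2$ times
\[
\alpha(1+2\beta K_0),\qquad(1-\epsilon)(1+2\beta K_0),\qquad\text{or}\qquad\frac{1+\frac52\beta K_0}{1+4\beta K_0},
\]
according as $d<1$; $d=1$ and $E\le4K_0$; or $d=1$ and $E>4K_0$. For small $\beta>0$, $P_{t_*}$ thus contracts $\mathsf W_{\tilde d}$. Since $1\wedge\|u-v\|\le\tilde d\lesssim1+\|u\|+\|v\|$, iteration gives
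\[
\|P_t(u,\cdot)-P_t(v,\cdot)\|_L^*\le Ce^{-ct}(1+\|u\|+\|v\|).
\]
So $P_t(0,\cdot)$ is Cauchy as $t\to\infty$. Its limit $\mu$ is invariant and has a finite second moment. Integrating in $v$ gives \eqref{eq:mix}, which implies uniqueness.
\end{proof}

\subsection{Construction of the auxiliary process}\label{sec:aux}
Let $u$ solve \eqref{eq:main}. Let $w_0=u_0-v_0$ satisfy $0<\|w_0\|<N^{-2}$. We define $v$ as the solution of \eqref{eq:g} with $v(0)=v_0$ and
\begin{equation}\label{eq:feedback}
g=N\PN w\,\ONE_{\{t<\tau\}},\qquad w=u-v,\qquad\tau=\inf\{t:\|w(t)\|^2\ge\|w_0\|\}.
\end{equation}
The proof of Proposition~\ref{prop:wp} covers this bounded linear feedback, and we may take $g_*=N\|w_0\|^{1/2}$.

Suppose that $b_1,\dots,b_N\ne0$. By Girsanov's theorem, $W+\int_0^\cdot g$ has the law of $W$ on $[0,T]$ under an equivalent measure, and $v$ solves \eqref{eq:main} with this noise. Pinsker's inequality gives
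\begin{equation}\label{eq:TV}
\|\mathrm{Law}(v(T))-P_T(v_0,\cdot)\|_{\mathrm{var}}\le \sqrt T\,N\max_{j\le N}|b_j|^{-1}\,\|w_0\|^{1/2}.
\end{equation}

\section{Foia\c s--Prodi estimate}\label{sec:FP}
\subsection{A Poincar\'e-type inequality}
The following lemma holds for every orthonormal basis.

\begin{lemma}\label{lem:poincare}
For any $L,\delta>0$ and all sufficiently large $N$,
\[
\|w\|_{L^2(-L,L)}^2\le\delta\|w\|_1^2+\delta N\|\PN w\|^2,\qquad w\in H^1 .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $N_n\to\infty$ and $w_n$ with $\|w_n\|_1=1$. Then $\mathsf P_{N_n}w_n\to0$, so $w_n\rightharpoonup0$ in $H^1$. By Rellich's theorem $w_n\to0$ in $L^2(-L,L)$. This contradicts $\|w_n\|_{L^2(-L,L)}^2>\delta$.
\end{proof}

\subsection{Foia\c s--Prodi estimate}
Fix $\sigma$ with $\max\{2,p+s\}<\sigma<p+2$; in particular $\sigma<4\gamma$. Let $\Phi(u)=\|u\|_\gamma^2$ if (a) holds, and $\Phi(u)=\|u\|_\gamma^2+\|u\|_\infty^\sigma$ otherwise. For a large constant $C_0$, put
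\[
\Gamma=C_0\min\bigl\{\Phi(u)+\Phi(v),\ \|u\|_\infty^\sigma+\|v\|_\infty^\sigma\bigr\},\qquad\Pi(u)=(1+\|u\|^{4\gamma})\|u\|_\gamma^2 .
\]
By \eqref{eq:interp}, $\|u\|_\infty^2+\|u\|_\infty^{4\gamma}\lesssim\Pi(u)$, so
\begin{equation}\label{eq:GammaPi}
\Gamma+\Gamma^{4\gamma/\sigma}\lesssim\Pi(u)+\Pi(v).
\end{equation}
Given $\Lambda,\eps,L$, we call a time $t$ \emph{good} if $u(t)$ and $v(t)$ both belong to
\[
\{f:\ \|f\|_\gamma\le\Lambda,\ \|f\|_{L^2(|x|>L)}\le\eps\},
\]
and \emph{bad} otherwise.

\begin{proposition}\label{prop:FP}
(i) The difference $w$ of two solutions of \eqref{eq:main} with the same force satisfies $\frac d{dt}\|w\|^2\le(-a+\Gamma)\|w\|^2$.

(ii) For every $\Lambda\ge1$ there is $\eps>0$ such that, for every $L$ and all sufficiently large $N$, the process \eqref{eq:feedback} satisfies
\[
\frac d{dt}\|w\|^2\le\bigl(-a+\Gamma\,\ONE_{\{t\text{ bad}\}}\bigr)\|w\|^2\qquad\text{for a.e. }t<\tau .
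\]
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{eq:B}
F(u)-F(v)=\bigl(F'(0)+B\bigr)w,\qquad B=\int_0^1\bigl(F'(v+\lambda w)-F'(0)\bigr)d\lambda .
\end{equation}
Then
\[
\frac d{dt}\|w\|^2+2\langle Aw,w\rangle+2\langle g,w\rangle=\mathcal N:=2\int Bww_x=-\int B_xw^2 .
\]
Here $g=0$ in (i), and $\langle g,w\rangle=N\|\PN w\|^2$ in (ii). It suffices to prove that $\mathcal N\le\langle Aw,w\rangle+\Gamma\|w\|^2$ at all times, and that $\mathcal N\le\langle Aw,w\rangle+2N\|\PN w\|^2$ at good times.

Let $m=\|u\|_\infty\vee\|v\|_\infty$, so that $\|B\|_\infty\lesssim m+m^p$. By \eqref{eq:interp} and Young's inequality,
\[
\mathcal N\le\delta\|w\|_\gamma^2+C_\delta(m^{\gamma_*}+m^{p+s})\|w\|^2\le2\delta\|w\|_\gamma^2+C_\delta'm^\sigma\|w\|^2 .
\]
This proves the first claim in case (b).

In case (a) we also need a bound in terms of $n=\|u\|_\gamma+\|v\|_\gamma$. We have $|B_x|\lesssim(1+n^{p-1})(|u_x|+|v_x|)$. If $\gamma>3/2$ and $p\le2$, then $\mathcal N\lesssim(n+n^p)\|w\|^2$. If $p\le3/2$, then
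\[
\mathcal N\le\|B_x\|\,\|w\|_{L^4}^2\le\delta\|w\|_1^2+C_\delta(n+n^p)^{4/3}\|w\|^2 .
\]
In both cases $\mathcal N\le2\delta\|w\|_\gamma^2+C'_\delta n^2\|w\|^2$, as required.

At a good time, $|u|^2,|v|^2\le2\eps\Lambda$ on $\{|x|>L\}$, and $\|B\|_\infty\le C_\Lambda$. If $\eps\Lambda\le1$, it follows that
\[
\mathcal N\le C(\eps\Lambda)^{1/2}\|w\|_1^2+C_\Lambda\|w\|_{L^2(-L,L)}\|w\|_1 .
\]
Choose $\eps$ small, and apply Young's inequality and Lemma~\ref{lem:poincare}.
\end{proof}

\section{Energy estimate}\label{sec:energy}
In this section $u$ solves \eqref{eq:g}. The constants do not depend on $g$, and depend on $\{b_j\}$ only through $\{\bar b_j\}$.

\subsection{$L^2$-energy estimate}
\begin{lemma}\label{lem:L2}
For $m\ge1$, $t\ge0$ and all sufficiently small $\theta>0$,
\begin{gather}
\EE\|u(t)\|^{2m}+\EE\int_t^{t+1}\|u\|^{2m-2}\|u\|_\gamma^2\,dr\lesssim_m1+e^{-mat}\|u_0\|^{2m},\label{eq:mom}\\
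\EE\exp\bigl(\theta\|u(t)\|^2\bigr)\le\exp\bigl(\theta(e^{-at}\|u_0\|^2+C)\bigr),\label{eq:exp1}\\
\EE\exp\Bigl(\theta\int_0^t\|u\|_\gamma^2\,dr\Bigr)\le\exp\bigl(C\theta(\|u_0\|^2+t)\bigr).\label{eq:exp2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:ito} and Young's inequality, the drift of $\|u\|^{2m}$ is at most $C_m-m\|u\|^{2m-2}\langle Au,u\rangle$. This gives \eqref{eq:mom}. Moreover,
\[
d\|u\|^2+\tfrac32\langle Au,u\rangle dt\le C\,dt+dM,\qquad d\langle M\rangle\le C\|u\|^2dt .
\]
For small $\theta$, the term $\frac12\theta^2d\langle M\rangle$ is absorbed by $\frac12\theta\langle Au,u\rangle dt$. The supermartingale $\exp(\theta M-\frac12\theta^2\langle M\rangle)$ then gives \eqref{eq:exp2}. The same argument with $\theta e^{-a(t-r)}$ in place of $\theta$, for $0\le r\le t$, gives \eqref{eq:exp1}.
\end{proof}

In particular,
\begin{equation}\label{eq:Pi}
\EE\int_t^{t+1}\Pi(u)\,dr\lesssim1+e^{-at}\|u_0\|^{4\gamma+2}.
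\end{equation}

\subsection{Tail estimate}
\begin{lemma}\label{lem:tail}
There are numbers $\eps_L$, tending to $0$ as $L\to\infty$, such that for $L\ge1$ and $t\ge0$
\[
\EE\|u(t)\|_{L^2(|x|>L)}^2\le e^{-at}\|u_0\|^2+C\bigl(L^{-1}(1+\|u_0\|^{4\gamma+2})+\eps_L+g_*^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi_L$ be as in Lemma~\ref{lem:comm}. Put $\eps_L=\langle\chi_Lh,h\rangle+\sum\bar b_j^2\langle\chi_Le_j,e_j\rangle$, which tends to $0$ by dominated convergence. We apply It\^o's formula to $\langle\chi_Lu,u\rangle$. By Lemma~\ref{lem:comm},
\[
\langle D^\gamma u,D^\gamma(\chi_Lu)\rangle\ge-CL^{-1}\|u\|_\gamma^2 .
\]
With $Q(r)=\int_0^rr'F'(r')\,dr'$, the flux term satisfies
\[
|\langle F(u)_x,\chi_Lu\rangle|=\Bigl|\int\chi_L'Q(u)\Bigr|\lesssim L^{-1}(1+\|u\|_\infty^p)\|u\|^2\lesssim L^{-1}\Pi(u).
\]
So the drift of $\langle\chi_Lu,u\rangle$ is at most $-a\langle\chi_Lu,u\rangle+C(L^{-1}\Pi(u)+\eps_L+g_*^2)$. Take expectations and use \eqref{eq:Pi}.
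\end{proof}

\subsection{Modified energy estimate}
The following deterministic statement is the core of the paper.

\begin{theorem}\label{thm:J}
Assume \eqref{H1} and \eqref{H2}(b), and let $2<\sigma<p+2$. There is a smooth function $J:H\to\R$ with
\begin{equation}\label{eq:Jb}
|J(u)|\lesssim\|u\|^2,\qquad\|\nabla J(u)\|\lesssim\|u\|,\qquad\|\nabla^2J(u)\|_{H\to H}\lesssim1,
\end{equation}
such that $J=J\circ S_\lambda$ on any given ball for small $\lambda$, and
\begin{equation}\label{eq:J}
\langle\nabla J(u),F(u)_x+\nu D^{2\gamma}u\rangle\ge c\|u\|_\infty^\sigma-C\|u\|_\gamma^2,\qquad u\in H^\gamma .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exp}
Under \eqref{H1}--\eqref{H3}, for all $t\ge0$ and all sufficiently small $\theta>0$,
\[
\EE\exp\Bigl(\theta\int_0^t\Phi(u)\,dr\Bigr)\le\exp\bigl(C\theta(\|u_0\|^2+t)\bigr).
\]
\end{corollary}

\begin{proof}
In case (a) this is \eqref{eq:exp2}. In case (b) let $\mathcal V=C_1\|u\|^2+J(u)$ with $C_1$ large, so that $0\le\mathcal V\lesssim\|u\|^2$. It\^o's formula applies to $J(u)$, which locally depends only on $S_\lambda u$. By \eqref{eq:ito}, \eqref{eq:Jb} and \eqref{eq:J},
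\[
d\mathcal V+c\,\Phi(u)\,dt\le C\,dt+dM,\qquad d\langle M\rangle\le C\|u\|^2dt .
\]
We conclude as for \eqref{eq:exp2}.
\end{proof}

To prove Theorem~\ref{thm:J}, we first build a functional that detects amplitudes of order one. Let
\[
\epsilon=\min\Bigl\{\frac18,\frac{p+2-\sigma}{p+3}\Bigr\},\qquad k(y)=(1+|y|)^{-2-\epsilon},\qquad K(y)=\mathrm{sgn}(y)\int_{|y|}^\infty k .
\]
The kernel $K$ is odd and integrable. With $\dy f(x)=f(x-y)-f(x)$, we have
\begin{equation}\label{eq:K}
(K*f)'=-\int k(y)\,\dy f\,dy,\qquad\langle f_1,(K*f_2)'\rangle=\frac12\iint k(y)\,\dy f_1\,\dy f_2\,dx\,dy .
\end{equation}
We also note that, for $\lambda\ge1$,
\begin{equation}\label{eq:kl}
k_\lambda(y):=\lambda^{-1}(1+|y|/\lambda)^{-3}\le\lambda^{1+\epsilon}k(y).
\end{equation}
Fix $0\le\omega\in C_c^\infty(\frac12,5)$ with $\omega=1$ on $[1,4]$. Define two bounded entropies by $\eta_1'=\omega$, $\eta_2'(r)=r\omega(r)$ and $\eta_i(0)=0$. The interaction functional and its gradient are
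\[
j(U)=\langle\eta_1(U),K*\eta_2(U)\rangle,\qquad G(U)=\eta_1'(U)\,K*\eta_2(U)-\eta_2'(U)\,K*\eta_1(U).
\]
The functions $K*\eta_i(U)$ are uniformly bounded. Hence $G(U)$ is uniformly bounded, $G$ is Lipschitz on $H$, and $u\mapsto j(Su)$ is smooth and satisfies \eqref{eq:Jb}.

Let $\TT(r)=(r\vee1)\wedge4$. With $\bar r=|r|\vee|r'|$, put $\Omega(r,r')=|r-r'|^4\,\bar r^{\,p-5/2}\,\ONE_{\{\bar r\ge1/4\}}$. The good term and the error will be measured by
\[
Y(u)=\iint k(y)|\dy\TT(u)|^4\,dx\,dy,\qquad Z(u)=\iint k(y)\,\Omega\bigl(u(x),u(x-y)\bigr)\,dx\,dy .
\]
Let $\Theta(t)=t^4\wedge t^2$. It is comparable to the convex function $(\sqrt{1+t^2}-1)^2$, so it satisfies Jensen's inequality and the triangle inequality up to constants. Separating the cases $|r-r'|\le1$ and $|r-r'|>1$, we see that
\begin{equation}\label{eq:O1}
\Theta(r-r')\lesssim\Omega(r,r')\qquad\text{if }r\in[\tfrac14,6].
\end{equation}
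For $\eta\in\{\eta_1,\eta_2,\eta_1',\eta_2'\}$ and all $r,r'$, we have
\begin{equation}\label{eq:O2}
|\eta(r')-\eta(r)|^4+|\eta(r')-\eta(r)-\eta'(r)(r'-r)|^2\lesssim\Omega(r,r').
\end{equation}
Indeed, if $r$ or $r'$ lies in $[\frac14,6]$, this follows from \eqref{eq:O1}. Otherwise the left side is bounded, and it vanishes unless $r$ and $r'$ lie on opposite sides of this interval, in which case $\Omega\gtrsim1$.

\begin{lemma}\label{lem:level}
Let $f\in C^1(\R)$ and $\varsigma\in\{\pm1\}$ satisfy $f(0)=0$ and
\[
|f(r)|\le C_f(1+|r|)^{p+1},\qquad\|f\|_{C^3[1/8,7]}\le C_f,\qquad\varsigma f''\ge C_f^{-1}\ \text{ on }[\tfrac12,5].
\]
Then for all $\delta>0$ and $u\in H^\gamma$,
\[
\varsigma\langle SG(Su),f(u)_x+\nu D^{2\gamma}u\rangle\ge cY(u)-\delta Z(u)-C_\delta\|D^\gamma u\|^2 .
\]
The constants depend on $f$ only through $C_f$.
\end{lemma}

\begin{proof}
Write $U=Su$, $\DD=\|D^\gamma u\|^2$ and $Z=Z(u)$. By \eqref{eq:S}, $\|u-U\|^2\lesssim\DD$. The inner product in the statement equals
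\[
\langle G(U),f(U)_x\rangle+\nu\langle D^\gamma SG(U),D^\gamma u\rangle+\langle G(U),(Sf(u)-f(U))_x\rangle=:I_1+I_2+I_3 .
\]

\textbf{Step 1. The main term.} Let $q_i'=f'\eta_i'$ and $q_i(0)=0$. By \eqref{eq:K},
\[
I_1=\frac12\iint k(y)\bigl[\dy q_2(U)\,\dy\eta_1(U)-\dy q_1(U)\,\dy\eta_2(U)\bigr]dx\,dy .
\]
If $I$ is the interval between $U(x)$ and $U(x-y)$, the bracket equals
\[
\frac12\iint_{I\times I}\omega(r)\omega(r')(r-r')\bigl(f'(r)-f'(r')\bigr)dr\,dr' .
\]
After multiplication by $\varsigma$, this is at least $c|I\cap[1,4]|^4=c|\dy\TT(U)|^4$. Since $|\TT(u)-\TT(U)|^4\le9|u-U|^2$, we obtain $\varsigma I_1\ge cY(u)-C\DD$.

\textbf{Step 2. The viscous term.} We use a paralinearization in the spirit of \cite{Bon81}. Since $G$ is Lipschitz, Plancherel's identity gives
\[
\|D^\gamma SG(U)\|^2\lesssim\DD+\|D^\gamma SG(u)\|^2\lesssim\DD+\sum_{\lambda=1,2,4,\dots}\lambda^{-2\gamma}\|\Delta_\lambda G(u)\|^2,\qquad\Delta_\lambda=S_\lambda-S_{2\lambda}.
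\]
The kernel $\psi_\lambda$ of $\Delta_\lambda$ has mean zero, and $|\psi_\lambda|\lesssim k_\lambda$. For $\eta$ as in \eqref{eq:O2},
\[
\Delta_\lambda\eta(u)=\eta'(u)\Delta_\lambda u+\int\psi_\lambda(y)\bigl[\dy\eta(u)-\eta'(u)\dy u\bigr]dy .
\]
So $\|\Delta_\lambda\eta(u)\|^2\lesssim\|\Delta_\lambda u\|^2+\lambda^{1+\epsilon}Z$, by \eqref{eq:kl} and \eqref{eq:O2}.

Each term of $G(u)$ is a product of bounded functions $f_1=\eta_i'(u)$ and $f_2=K*\eta_{3-i}(u)$, and
\[
\Delta_\lambda(f_1f_2)=f_1\Delta_\lambda f_2+f_2\Delta_\lambda f_1+\int\psi_\lambda(y)\,\dy f_1\,\dy f_2\,dy .
\]
Convolution with $K$ commutes with $\Delta_\lambda$ and $\dy$, and is bounded on $L^2$ and $L^4$. By \eqref{eq:O2}, the last term therefore has squared norm $\lesssim\lambda^{1+\epsilon}Z$. Hence $\|\Delta_\lambda G(u)\|^2\lesssim\|\Delta_\lambda u\|^2+\lambda^{1+\epsilon}Z$. Since $2\gamma>1+\epsilon$, summation gives
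\[
|I_2|\lesssim\DD^{1/2}(\DD+Z)^{1/2},\qquad\text{and so}\qquad|I_2|\le\delta Z+C_\delta\DD .
\]

\textbf{Step 3. Oscillation at unit scale.} The function $G(U)$ is supported in $\Sigma=\{x:U(x)\in[\frac12,5]\}$. Put $\rho(y)=(1+|y|)^{-20}$ and $o_x(y)=u(x-y)-U(x)$. Let $\Upsilon(t)=t^4$ for $|t|\le1$ and $\Upsilon(t)=|t|^{p+1}$ for $|t|>1$. We claim that, for every $\delta>0$,
\begin{equation}\label{eq:osc}
\mathcal E:=\int_\Sigma\int\rho(y)\,\Upsilon(o_x(y))\,dy\,dx\le\delta Z+C_\delta\DD .
\end{equation}

Let $M\ge20$. Suppose first that $x\in\Sigma$ and $|o_x(y)|>M$. Then $r=u(x-y)$ satisfies $|r|\ge15$ and $|r|/2\le|o_x(y)|\le2|r|$. In the identity
\[
o_x(y)=\int\phi(z)\bigl(r-u(x-z)\bigr)dz,
\]
the points $z$ with $|r-u(x-z)|<|r|/(4\|\phi\|_{L^1})$ contribute at most $|r|/4$. At all other points, $\Omega(r,u(x-z))$ is comparable to $|r-u(x-z)|^{p+3/2}$. H\"older's inequality thus gives
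\[
\Upsilon(o_x(y))\lesssim M^{-1/2}|r|^{p+3/2}\lesssim M^{-1/2}\int\rho(z)\,\Omega\bigl(u(x-y),u(x-z)\bigr)dz .
\]
Since $\rho*\rho\lesssim k$, this region contributes at most $CM^{-1/2}Z$ to $\mathcal E$.

Where $|o_x(y)|\le M$, we have $\Upsilon(o_x(y))\le C_M\bigl(1\wedge\Theta(o_x(y))\bigr)$. The part of $\Sigma$ where $u(x)\notin[\frac14,6]$ has measure at most $16\|u-U\|^2$, so it contributes at most $C_M\DD$. On the rest we take $L\ge4$ and $V=S_Lu$. Since $SV=V$,
\begin{equation}\label{eq:split}
o_x(y)=\dy V(x)+o_x^\sharp(y),\qquad o_x^\sharp(y)=(u-V)(x-y)-S(u-V)(x).
\end{equation}
By \eqref{eq:S}, $\iint\rho\,|o^\sharp|^2\,dy\,dx\lesssim L^{2\gamma}\DD$. Moreover,
\[
|\dy V(x)|=\Bigl|\int\bigl(\phi_L(z-y)-\phi_L(z)\bigr)\mathsf d_zu(x)\,dz\Bigr|\lesssim L^{-1}(1+|y|)^4\int k_L(z)|\mathsf d_zu(x)|\,dz .
\]
We use $\Theta(\lambda t)\le(\lambda^2\vee\lambda^4)\Theta(t)$, Jensen's inequality, \eqref{eq:kl} and \eqref{eq:O1}. For $u(x)\in[\frac14,6]$ they give
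\[
\Theta(\dy V(x))\lesssim L^{-1+\epsilon}(1+|y|)^{16}\int k(z)\,\Omega\bigl(u(x),u(x-z)\bigr)dz .
\]
Altogether,
\[
\mathcal E\le CM^{-1/2}Z+C_M\bigl(L^{-1+\epsilon}Z+L^{2\gamma}\DD\bigr).
\]
Choosing first $M$ and then $L$ proves \eqref{eq:osc}.

\textbf{Step 4. The commutator.} Choose $f_0\in C_c^3(\R)$ equal to $f$ on $[\frac14,6]$, with $\|f_0\|_{C^3}\lesssim1$. For $x\in\Sigma$, the quantity $(f-f_0)(u(x-y))$ vanishes when $|o_x(y)|\le\frac14$, and so it is $O(\Upsilon(o_x(y)))$. Since $|\phi'|\lesssim\rho$ and $G(U)$ is bounded,
\[
|I_3|\le C\mathcal E+\int_\Sigma|G(U)_x|\,|\mathcal R|\,dx,\qquad\mathcal R=Sf_0(u)-f_0(U).
\]
We have $U_x(x)=\int\phi'o_x\,dy$. With \eqref{eq:K}, this gives
\[
|G(U)_x|\lesssim\int\rho|o_x|\,dy+\zeta(x),\qquad\zeta=\sum_{i=1,2}\int k(y)|\dy\eta_i(U)|\,dy .
\]
Here $\zeta\lesssim1$. Also $\int\zeta^4\lesssim Z+\DD$, by \eqref{eq:O2} and $|\eta_i(U)-\eta_i(u)|^4\lesssim|u-U|^2$.

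Let $e(x)=\int\rho\,\Theta(o_x)\,dy$. Since $\Theta\le\Upsilon$, we have $\int_\Sigma e\le\mathcal E$. If $e(x)>1$, then $|\mathcal R|\lesssim1$ and $|G(U)_x|\lesssim e$. Suppose now that $e(x)\le1$. Splitting at $|o_x|=1$ and using H\"older's inequality, we find
\[
\int\rho|o_x|\lesssim e^{1/4},\qquad\int\rho\,o_x^2\lesssim e^{1/2},\qquad\int\rho\,\bigl(|o_x|^3\wedge o_x^2\bigr)\lesssim e^{3/4}.
\]
Since $\int\phi\,o_x\,dy=0$, Taylor's formula gives
\[
\mathcal R=\frac12f_0''(U)\int\phi\,o_x^2\,dy+O(e^{3/4}).
\]
Use \eqref{eq:split} with $L=4$. Both $V$ and $V^2$ have frequencies in $[-1,1]$, so
\[
\int\phi(y)(\dy V)^2dy=S(V^2)-2V\,SV+V^2=0 .
\]
Put $\ell(x)^2=\int\rho|o_x^\sharp|^2dy$, so that $\int\ell^2\lesssim\DD$. Then
\[
\Bigl|\int\phi\,o_x^2\Bigr|=\Bigl|\int\phi\,(2o_x-o_x^\sharp)o_x^\sharp\Bigr|\lesssim e^{1/4}\ell+\ell^2 .
\]
By Young's inequality,
\[
|G(U)_x|\,|\mathcal R|\le C(e^{1/4}+\zeta)(e^{3/4}+e^{1/4}\ell)+C\ell^2\le\delta\zeta^4+C_\delta(e+\ell^2).
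\]
Thus $|I_3|\le C\delta Z+C_\delta(\mathcal E+\DD)$. We apply \eqref{eq:osc} with $\delta/C_\delta$ in place of $\delta$. Together with Steps 1 and 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
\textbf{Step 1. Scaling.} Fix a power of two $R_0\ge8(r_0\vee1)$. In what follows $R$ runs over the numbers $\pm2^n$. Put
\[
\ell_R=|R|^{-s},\qquad u_R(x)=R^{-1}u(\ell_Rx),\qquad f_R(r)=\frac{F(Rr)}{R|R|^p}.
\]
For $|R|\ge R_0$, $f_R$ satisfies the assumptions of Lemma~\ref{lem:level} with a sign $\varsigma_R$ and a constant independent of $R$. Define
\[
J=\sum_{|R|\ge R_0}|R|^{-\epsilon}J_R,\qquad J_R(u)=\varsigma_RR^2\ell_R\,j(Su_R).
\]
Since $R^2\ell_R\|u_R\|^2=\|u\|^2$, each $J_R$ satisfies \eqref{eq:Jb} uniformly in $R$, and so does $J$. We have $\|Su_R\|_\infty\lesssim|R|^{s/2-1}\|u\|$ with $s<2$. So on any ball only finitely many $J_R$ are non-zero. It follows that $J$ is smooth and that $J=J\circ S_\lambda$ on the ball for small $\lambda$.

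The choice of $\ell_R$ gives $\ell_R^{1-2\gamma}=|R|^p$. Therefore $|R|^{p+2}\|D^\gamma u_R\|^2=\|D^\gamma u\|^2$, and
\[
\langle\nabla J_R(u),F(u)_x+\nu D^{2\gamma}u\rangle=\varsigma_R|R|^{p+2}\langle SG(Su_R),f_R(u_R)_x+\nu D^{2\gamma}u_R\rangle .
\]
Set $Y_R=|R|^{p+2}Y(u_R)$ and $Z_R=|R|^{p+2}Z(u_R)$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:sum}
\langle\nabla J(u),F(u)_x+\nu D^{2\gamma}u\rangle\ge\sum_{|R|\ge R_0}|R|^{-\epsilon}(cY_R-\delta Z_R)-C_\delta\|u\|_\gamma^2 .
\end{equation}
These sums are finite, because $Y_R=Z_R=0$ for $|R|>4\|u\|_\infty$.

\textbf{Step 2. Absorption.} Suppose that $|r|\ge|r'|\vee\frac14$. There is $m=\pm2^n$, with $n\ge-3$, such that $r/m\in[\frac32,3)$. For this $m$, $|\TT(r/m)-\TT(r'/m)|\gtrsim|r-r'|/|r|$. Hence
\[
\Omega(r,r')\lesssim\sum_{m=\pm2^n,\ n\ge-3}|m|^{p+3/2}\,|\TT(r/m)-\TT(r'/m)|^4 .
\]
In the original variables,
\[
Y_R=|R|^{p+2}\ell_R^\epsilon\iint(\ell_R+|y|)^{-2-\epsilon}\,|\dy\TT(u/R)|^4\,dx\,dy ,
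\]
and $Z_R$ has the same form with $\Omega$ in the integrand. Since $\ell_{mR}=|m|^{-s}\ell_R\lesssim\ell_R$, we get
\[
|R|^{-\epsilon}Z_R\lesssim\sum_m|m|^{-1/2+(s+1)\epsilon}\,|mR|^{-\epsilon}Y_{mR}.
\]
The exponent of $|m|$ is at most $-1/8$, so the coefficients are summable. For the finitely many levels $R_0/8\le|R|<R_0$ we have $Y_R\lesssim\|u\|^2$. Thus, for small $\delta$, the right side of \eqref{eq:sum} is at least
\[
\frac c2\sum_{|R|\ge R_0}|R|^{-\epsilon}Y_R-C\|u\|_\gamma^2 .
\]

\textbf{Step 3. Lower bound.} Let $M=\|u\|_\infty$. We may assume that $M\ge4R_0$ and that $\|u\|_\gamma^2\le c_1M^\sigma$ with $c_1$ small. Indeed, otherwise $M^\sigma\lesssim\|u\|_\gamma^2$, and \eqref{eq:J} follows from Step 2.

Choose $R$ and $x_0$ with $u_R(x_0)=\|u_R\|_\infty\in[2,4)$. Then $\|D^\gamma u_R\|^2\lesssim c_1$. By \eqref{eq:S}, $\|u_R-Su_R\|_\infty\le\frac18$ and $\|(Su_R)_x\|_\infty\lesssim1$. Hence $u_R\ge\frac32$ on $[x_0-r_1,x_0+r_1]$ for a fixed $r_1>0$.

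Let $A_r$ be the average of $\TT(u_R)-1$ over $[x_0-r,x_0+r]$. Then $A_{r_1}\ge\frac12$. On the other hand, $A_r\le r^{-1/2}\|u_R\|$ and $\|u_R\|^2=|R|^{s-2}\|u\|^2\lesssim|R|^{p+2}$. So $A_r\le\frac14$ for some $r=2^nr_1\lesssim|R|^{p+2}$. For $r\ge r_1$, Jensen's inequality gives
\[
|A_r-A_{2r}|^4\lesssim r^{-2}\iint_{|y|\le3r}|\dy\TT(u_R)|^4\,dx\,dy\lesssim r^\epsilon Y(u_R).
\]
Summing the fourth roots over dyadic $r$, we find $Y(u_R)\gtrsim|R|^{-(p+2)\epsilon}$. Therefore
\[
|R|^{-\epsilon}Y_R\gtrsim M^{p+2-(p+3)\epsilon}\ge M^\sigma ,
\]
which proves \eqref{eq:J}.
\end{proof}

\section{Proof of main results}\label{sec:proof}
We verify the assumptions of Theorem~\ref{thm:harris} for
\begin{equation}\label{eq:d}
d(u,v)=1\wedge\delta^{-1}\bigl(\|u-v\|^2e^{\Lambda_0E(u,v)}\bigr)^\theta,\qquad0<\delta\le1,\quad0<\theta\le\tfrac14 .
\end{equation}
The moment assumption follows from \eqref{eq:exp1} and Jensen's inequality. Sections~\ref{sec:rec} and \ref{sec:sq} give the other two assumptions. We take $N$ large enough for both, and Theorem~\ref{thm:main} follows.

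\subsection{Recurrence}\label{sec:rec}
\begin{lemma}
There is $\eps_1>0$, depending only on $a,\nu,\gamma,F$, such that the following holds. If $\|\QN h\|\le\eps_1$ and $b_1,\dots,b_N\ne0$, then every cost \eqref{eq:d} has the recurrence property.
\end{lemma}

\begin{proof}
Let $E(u_0,v_0)\le4K_0$. Let $\bar u,\bar v$ be the solutions from $u_0,v_0$ with no noise and with force $\QN h$. They satisfy
\[
\frac d{dt}\|\bar u\|^2+\langle A\bar u,\bar u\rangle\le\eps_1^2/a .
\]
If $\eps_1\le a/2$, both stay in the unit ball after a time $t_1=t_1(K_0)$. By \eqref{eq:GammaPi}, $\int_{t_1}^t\Gamma\le C(1+\eps_1^2t)$. For small $\eps_1$, Proposition~\ref{prop:FP}(i) gives $\|\bar u(t)-\bar v(t)\|^2\le C(K_0)e^{-at/2}$. So $d(\bar u(t),\bar v(t))\le\frac14$ for all large $t$.

Fix such a $t$, and let $z$ solve $dz+Az\,dt=\PN h\,dt+dW$ with $z(0)=0$. The solution of \eqref{eq:main} is $u=z+y$, where $y_t+Ay+F(y+z)_x=\QN h$. Iterating \eqref{eq:lip} over short intervals shows that $u\to\bar u$ in $\XX_t$ as $\|z\|_{\XX_t}\to0$, uniformly for bounded $u_0$. The same holds for $v$. Hence there is $\eps'>0$, independent of $u_0,v_0$, such that $d(u(t),v(t))\le\frac12$ when $\|z\|_{\XX_t}\le\eps'$.

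This event has positive probability. Indeed, by Girsanov's theorem the law of $z$ is equivalent to a centred Gaussian measure on the separable Banach space $\XX_t$, and such a measure charges every ball about $0$.
\end{proof}

\subsection{Exponential squeezing}\label{sec:sq}
\begin{lemma}
There are $\Lambda_0,T,\theta$ and $N_0$ such that the following holds. If $N\ge N_0$ and $b_1,\dots,b_N\ne0$, then the cost \eqref{eq:d} has the squeezing property for sufficiently small $\delta$.
\end{lemma}

\begin{proof}
Let $0<d(u_0,v_0)<1$, and let $v,w,\tau$ be as in Section~\ref{sec:aux}. Then
\begin{equation}\label{eq:small}
\|w_0\|^{1/2}\le\|w_0\|^{2\theta}\le\delta\,d(u_0,v_0),\qquad g_*\le N\delta ,
\end{equation}
and we always take $N\delta\le1$. Write $E_t=E(u(t),v(t))$ and $I(t)=\int_0^t\Gamma$. Let $I_*\le I(T)$ be the integral of $\Gamma$ over the bad times in $[0,T]$. By Corollary~\ref{cor:exp}, \eqref{eq:exp1} and the Cauchy--Schwarz inequality, there are $C_1,\theta_1>0$ such that
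\begin{equation}\label{eq:both}
\EE e^{\theta'I(t)}\le e^{\theta'C_1(E_0+t)},\qquad\EE e^{\theta'E_t}\le e^{\theta'(e^{-at}E_0+C_1)},\qquad0<\theta'\le\theta_1 .
\end{equation}
Put $\Lambda_0=4C_1$ and
\[
\xi=-aT+I_*+\Lambda_0(E_T-E_0).
\]
Proposition~\ref{prop:FP}(ii), with the parameters chosen below, gives
\begin{equation}\label{eq:xi}
d(u(T),v(T))\le e^{\theta\xi}d(u_0,v_0)\qquad\text{on }\{\tau>T\}.
\end{equation}
We show that $\EE e^{\theta\xi}\le e^{-\theta}$. Throughout, $T$ is so large that $e^{-aT}\le\frac12$.

\textbf{Step 1. Large data.} Let $\theta_0=\theta_1/(2+2\Lambda_0)$. By \eqref{eq:both} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:xiexp}
\EE e^{\theta_0\xi}\le\exp\bigl(\theta_0C_1(T+\Lambda_0-E_0)\bigr).
\end{equation}
If $E_0\ge T^2$ and $T$ is large, this is at most $e^{-\theta_0}$. Jensen's inequality gives the claim for every $\theta\le\theta_0$.

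\textbf{Step 2. Bounded data.} Let $E_0\le T^2$. For large $T$, \eqref{eq:Pi} gives $\EE\int_t^{t+1}(\Pi(u)+\Pi(v))\le C$ for all $t\ge\sqrt T$, with $C$ independent of $T$. By \eqref{eq:GammaPi} and H\"older's inequality,
\[
\EE\int_{\sqrt T}^T\Gamma\,\ONE_{\{t\text{ bad}\}}\,dt\le CT\,\pi_*^{\,1-\sigma/(4\gamma)},\qquad\pi_*=\frac1T\int_{\sqrt T}^T\PP(t\text{ is bad})\,dt .
\]
By Chebyshev's inequality and Lemma~\ref{lem:tail},
\[
\pi_*\lesssim\Lambda^{-2}+\eps^{-2}\bigl(T^2e^{-a\sqrt T}+L^{-1}T^{4\gamma+2}+\eps_L+N^2\delta^2\bigr).
\]
We choose the parameters in the following order: $\Lambda$ large; $\eps$ from Proposition~\ref{prop:FP}(ii); $T$ large; $L$ large; $N_0$ from Proposition~\ref{prop:FP}(ii). For $N\ge N_0$ and small $\delta$, this makes $CT\pi_*^{1-\sigma/(4\gamma)}\le aT/2$.

Jensen's inequality and \eqref{eq:both} bound the first moments of $I(\sqrt T)$ and $E_T$. For large $T$ we obtain
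\[
\EE\xi\le-aT+C_1(E_0+\sqrt T)+\frac{aT}2+\Lambda_0\Bigl(C_1-\frac{E_0}2\Bigr)\le-2 .
\]
We also have $\xi\ge-aT-\Lambda_0T^2$ and \eqref{eq:xiexp}. Hence, for $\theta\le\theta_0/2$,
\[
\EE e^{\theta\xi}\le1+\theta\,\EE\xi+\theta^2\,\EE\bigl(\xi^2e^{\theta|\xi|}\bigr)\le1-2\theta+C_T\theta^2 .
\]
This is at most $e^{-\theta}$ for a small $\theta\le\frac14\wedge\frac{\theta_0}2$, which does not depend on $N$ or $\delta$.

\textbf{Step 3. Conclusion.} On $\{\tau\le T\}$, Proposition~\ref{prop:FP}(ii) gives $\|w_0\|\le\|w_0\|^2e^{I(T)}$. By Markov's inequality and \eqref{eq:both},
\[
\PP(\tau\le T)\le\|w_0\|^{2\theta}e^{2\theta C_1(E_0+T)}\le C_T\,\delta\,d(u_0,v_0).
\]
Since $d\le1$, replacing the law of $v(T)$ by $P_T(v_0,\cdot)$ changes $\mathsf W_d$ by at most their total variation distance. Combining \eqref{eq:xi}, \eqref{eq:TV} and \eqref{eq:small}, we get
\[
\mathsf W_d\bigl(P_T(u_0,\cdot),P_T(v_0,\cdot)\bigr)\le(e^{-\theta}+C\delta)\,d(u_0,v_0),
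\]
with $C$ independent of $\delta$. It remains to take $\delta$ small.
\end{proof}

\subsection{The classical viscosity}\label{sec:classical}
The $L^1$-contraction cannot be applied directly, because the difference of two $L^2$ solutions need not be integrable. We first subtract a solution of the heat equation.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
It suffices to prove \eqref{eq:sync} for data in $H_\infty$. For $p<2$ it then extends to $H$ by Proposition~\ref{prop:wp} and Fatou's lemma.

\textbf{Step 1. Existence and $L^\infty$ bounds.} By the factorization method \cite{DPZ14}, the stochastic convolution is continuous in $H^{3/4}\subset H_\infty$. The map $F$ is locally Lipschitz on $H_\infty$. For $t\le1$, the operators $\partial_xe^{-tA}:H_\infty\to H_\infty$ and $e^{-tA}:H\to H_\infty$ have norm $\lesssim t^{-1/2}$. So there is a unique local mild solution in $C_tH_\infty\cap L^2_tH^1$. It depends continuously on $u_0$ and satisfies \eqref{eq:ito}.

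Let $q\ge2$ be even and $\mathcal Q=\|u^{q/2}\|_1^2$. Then $\mathcal Q\gtrsim\|u\|_{L^q}^q+\|u\|_\infty^q$. In It\^o's formula for $\|u\|_{L^q}^q$ the flux term vanishes, and the linear terms are at most $-c\mathcal Q$. The remaining terms are bounded by a multiple of
\[
\|h\|\,\|u\|_{L^{2q-2}}^{q-1}+\|u\|_\infty^{q-2}\sum b_j^2\lesssim\mathcal Q^{1-1/q}+\mathcal Q^{1-2/q}.
\]
Hence, with a local martingale $M$,
\begin{equation}\label{eq:Lq}
d\|u\|_{L^q}^q+c\bigl(\|u\|_{L^q}^q+\|u\|_\infty^q\bigr)dt\le C\,dt+dM .
\end{equation}
It follows that $F(u)\in L^3_tH_\infty$ up to any finite blow-up time, and the mild formula then excludes blow-up. So the solutions form a Feller family on $H_\infty$, and Lemma~\ref{lem:L2} holds for them.

Next, $\|u\|_{L^q}^q\le\lambda\|u\|_\infty^q+\lambda^{1-q/2}\|u\|^q$ for all $\lambda>0$. Take $\lambda=2ct/q$. By \eqref{eq:Lq},
\[
\frac d{dt}\bigl(t^{q/2}\EE\|u\|_{L^q}^q\bigr)\lesssim1+\EE\|u\|^q,\qquad0<t\le1 .
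\]
Using \eqref{eq:mom} and then \eqref{eq:Lq} again, we obtain
\begin{equation}\label{eq:Linf}
\EE\int_t^{t+1}\|u\|_\infty^q\,dr\lesssim_q(1+\|u_0\|)^q,\qquad t\ge1 .
\end{equation}

\textbf{Step 2. An $L^1$ bound.} Let $R=1+\|u_0\|+\|v_0\|$ and $w=u-v$. By \eqref{eq:mom}, there is a deterministic $t_0\in[1,2]$ with $\EE\|w(t_0)\|_1^2\lesssim R^2$. Let $B$ be as in \eqref{eq:B}. Write $\tilde w=e^{a(t-t_0)}w=\zeta+\varrho$, where
\[
\zeta_t+F'(0)\zeta_x=\nu\zeta_{xx},\qquad\zeta(t_0)=w(t_0).
\]
Then $\|\zeta(t)\|_1\le\|w(t_0)\|_1$, and
\[
\varrho_t+F'(0)\varrho_x+(B\varrho)_x-\nu\varrho_{xx}=-(B\zeta)_x,\qquad\varrho(t_0)=0 .
\]
Test this equation with $\varphi_\eps'(\varrho)$, where $\varphi_\eps(r)=\sqrt{r^2+\eps^2}-\eps$. Since $|\varphi_\eps'|\le1$ and $r^2\varphi_\eps''(r)\le\eps$,
\[
\frac d{dt}\int\varphi_\eps(\varrho)\le\|(B\zeta)_x\|_{L^1}+\int\varphi_\eps''(\varrho)\bigl(B\varrho\varrho_x-\nu\varrho_x^2\bigr)\le2\|B\|_1\|\zeta\|_1+\frac\eps{4\nu}\|B\|^2 .
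\]
Letting $\eps\to0$, we find
\[
\|\zeta(t)\|+\|\varrho(t)\|_{L^1}\lesssim\mathcal M_t:=\|w(t_0)\|_1\Bigl(1+\int_{t_0}^t\|B\|_1\,dr\Bigr).
\]

\textbf{Step 3. From $L^1$ to $L^2$.} Let $\Lambda^2=1+\nu^{-1}\|B\|_\infty^2$. The energy estimate reads
\[
\frac d{dt}\|\tilde w\|^2+\|\tilde w\|^2+\nu\|\tilde w_x\|^2\le\Lambda^2\|\tilde w\|^2 .
\]
By \eqref{eq:S} and Step 2, $\|\tilde w\|^2\lesssim\lambda^2\|\tilde w_x\|^2+\lambda^{-1}\mathcal M_t^2$ for $\lambda\le1$. Taking $\lambda=c/\Lambda$ and applying Gronwall's inequality, we get
\[
\|\tilde w(t)\|\lesssim\mathcal M_t\Bigl(1+\int_{t_0}^te^{-(t-r)}\Lambda^3\,dr\Bigr)^{1/2}.
\]
With $m=\|u\|_\infty\vee\|v\|_\infty$, we have $\Lambda\lesssim1+m^p$ and $\|B\|_1\lesssim1+m^{2p-2}+\|u\|_1^2+\|v\|_1^2$. We use \eqref{eq:Linf}, and \eqref{eq:exp2} with $\theta=c/(R^2+t)$. They show that, for some $n\ge2$ and all $t\ge2$, the $L^4(\PP)$ norms of $1+\int_{t_0}^t\|B\|_1$ and of the square root above are $\lesssim R^nt$ and $\lesssim R^n$, respectively. By H\"older's inequality,
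\begin{equation}\label{eq:pre}
\EE\|w(t)\|\lesssim R^{2n+1}te^{-at},\qquad t\ge2 .
\end{equation}

\textbf{Step 4. Conclusion.} Let $t_1=(2/a)\ln R$. By \eqref{eq:mom}, every moment of $\|u(t_1)\|$ and $\|v(t_1)\|$ is bounded independently of $R$. For $t\ge t_1+2$, the Markov property and \eqref{eq:pre} give
\[
\EE\|w(t)\|\lesssim te^{-a(t-t_1)}=R^2te^{-at}.
\]
For $t\le t_1+2$, \eqref{eq:mom} gives $\EE\|w(t)\|\lesssim1+Re^{-at/2}\lesssim R^2e^{-at}$. This proves \eqref{eq:sync}.

By \eqref{eq:sync} and \eqref{eq:mom}, $P_t(0,\cdot)$ converges in the Wasserstein metric of $H$ to a measure $\mu$ with a finite second moment. The time averages of $P_t(0,\cdot)$ have bounded second moments in $H^1$, and hence so does $\mu$. Since $\|f\|_\infty^2\lesssim\|f\|\|f\|_1$, these averages converge to $\mu$ in $\mathcal P(H_\infty)$ as well. The Feller property shows that $\mu$ is invariant. Integrating \eqref{eq:sync} against $\mu(dv_0)$ gives the mixing estimate, which implies uniqueness.
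\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Fix $\psi\in C_c^\infty$ with $\|\psi\|=1$, and take $u_0=\psi_L=L^{-1/2}\psi(\cdot/L)$. As $L\to\infty$, $\psi_L\rightharpoonup0$ in $H$, while $\psi_L'$ and $D^{2\gamma}\psi_L$ tend to $0$ in norm. The quantity $\EE\int_0^t(\|u\|+\|F(u)\|)\,dr$ stays bounded, by \eqref{eq:mom} together with \eqref{eq:Pi} or \eqref{eq:Lq}. Testing \eqref{eq:main} with $\psi_L$ therefore gives $\langle u(t),\psi_L\rangle\to e^{-at}$ in $L^1(\PP)$.

The function $f_L(u)=\frac12\bigl((\langle u,\psi_L\rangle\wedge1)\vee(-1)\bigr)$ is admissible in the definition of $\|\cdot\|_L^*$. We have $\EE f_L(u(t))\to\frac12e^{-at}$, whereas $\int f_L\,d\mu\to0$ by dominated convergence.

(ii) Let $\mathcal G$ be the kernel of $A^{-1}$. Since $\gamma>1$, the function $|\xi|/(a+\nu|\xi|^{2\gamma})$ is integrable. So $\mathcal G'$ is bounded, uniformly continuous and odd. Choose $x_0$ with $\mathcal G'(x_0)\ne0$. The function $\mathcal G'+\mathcal G'(\cdot-x_0)$ is non-zero at both $0$ and $x_0$.

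Let $f\in C_c^\infty$ be a sufficiently fine mollification of the sum of the Dirac masses at $0$ and $x_0$. Then $w=\mathcal G'*f\in\bigcap_rH^r$ does not vanish on the support of $f$, and $Aw=f'$. Let $B=-f/w$, extended by zero, so that $B\in C_c^\infty$. Put $u_\pm=B\pm w/2$. Then
\[
A(u_+-u_-)+\tfrac12(u_+^2-u_-^2)_x=Aw+(Bw)_x=0 .
\]
So $u_+\ne u_-$ are both steady states for $h=Au_++u_+\partial_xu_+$.
\end{proof}

\appendix
\section{Auxiliary results}
\subsection{Functional inequalities}
For $\gamma\ge1$ we use the standard interpolation inequalities
\begin{equation}\label{eq:interp}
\|u\|_1\le\|u\|^{1-\frac1\gamma}\|u\|_\gamma^{\frac1\gamma},\qquad\|u\|_\infty\lesssim\|u\|^{1-\frac1{2\gamma}}\|u\|_\gamma^{\frac1{2\gamma}},\qquad\|u\|_{L^4}^2\lesssim\|u\|^{\frac32}\|u\|_1^{\frac12}.
\end{equation}
Plancherel's identity and Young's convolution inequality give
\begin{equation}\label{eq:S}
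\begin{gathered}
\|u-S_\lambda u\|\lesssim\lambda^\gamma\|D^\gamma u\|,\qquad\|u-Su\|_\infty\lesssim\|D^\gamma u\|,\\
\|S_\lambda u\|\lesssim\lambda^{-1/2}\|u\|_{L^1},\qquad\|Su\|_\infty\lesssim\|u\|,\qquad\|(Su)_x\|_\infty\lesssim\|u\|_\infty .
\end{gathered}
\end{equation}

\subsection{A commutator estimate}
\begin{lemma}\label{lem:comm}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Put $\chi_L=\chi(\cdot/L)$. For $\gamma\ge1$ and $L\ge1$,
\[
\|D^\gamma(\chi_Lu)-\chi_LD^\gamma u\|\lesssim L^{-1}\|u\|_\gamma .
\]
\end{lemma}

\begin{proof}
We may replace $\chi_L$ by $\tilde\chi_L=1-\chi_L\in C_c^\infty$. We have
\[
\bigl||\xi+\xi'|^\gamma-|\xi|^\gamma\bigr|\lesssim|\xi'||\xi|^{\gamma-1}+|\xi'|^\gamma,\qquad\int(|\xi'|+|\xi'|^\gamma)\,|\widehat{\tilde\chi_L}(\xi')|\,d\xi'\lesssim L^{-1}.
\]
Young's convolution inequality in Fourier space completes the proof.
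\end{proof}

\begin{thebibliography}{EKMS00}
\bibitem[BCK14]{BCK14} Y. Bakhtin, E. Cator and K. Khanin. Space-time stationary solutions for the Burgers equation. \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem[BKS20]{BKS20} O. Butkovsky, A. Kulik and M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem[BL19]{BL19} Y. Bakhtin and L. Li. Thermodynamic limit for directed polymers and stationary solutions of the Burgers equation. \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem[Bon81]{Bon81} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981).
\bibitem[Bor13]{Bor13} A. Boritchev. Sharp estimates for turbulence in white-forced generalised Burgers equation. \emph{Geom. Funct. Anal.} 23 (2013).
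\bibitem[DGR21]{DGR21} A. Dunlap, C. Graham and L. Ryzhik. Stationary solutions to the stochastic Burgers equation on the line. \emph{Comm. Math. Phys.} 382 (2021).
\bibitem[DPZ14]{DPZ14} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed. Cambridge University Press, 2014.
\bibitem[DV15]{DV15} A. Debussche and J. Vovelle. Invariant measure of scalar first-order conservation laws with stochastic forcing. \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem[EKMS00]{EKMS00} W. E, K. Khanin, A. Mazel and Ya. Sinai. Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151 (2000).
\bibitem[Gao24]{Gao24} P. Gao. Polynomial mixing for the white-forced wave equation on the whole line. arXiv:2412.13230.
\bibitem[Gao26]{Gao26} P. Gao. Polynomial mixing for the white-forced hyperviscous Burgers equation on the whole line. \emph{J. Differential Equations} 480 (2026).
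\bibitem[GJO15]{GJO15} M. Goldman, M. Josien and F. Otto. New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations. \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem[GL26]{GL26} P. Gao and L. Li. Polynomial mixing for stochastic viscous conservation law equation on the whole line. arXiv:2608.29824.
\bibitem[GMP09]{GMP09} V. A. Galaktionov, E. Mitidieri and S. I. Pohozaev. On global solutions and blow-up for Kuramoto--Sivashinsky-type models, and well-posed Burnett equations. arXiv:0902.0257.
\bibitem[GP13]{GP13} F. Golse and B. Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013).
\bibitem[Hai02]{Hai02} M. Hairer. Exponential mixing properties of stochastic PDEs through asymptotic coupling. \emph{Probab. Theory Related Fields} 124 (2002).
\bibitem[HMS11]{HMS11} M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).
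\bibitem[NP26]{NP26} V. Nersesyan and T. Pan. Polynomial mixing for the weakly damped stochastic nonlinear Schr\"odinger equation on the whole space. arXiv:2609.08935.
\bibitem[NZ24a]{NZ24a} V. Nersesyan and M. Zhao. Exponential mixing for the white-forced complex Ginzburg--Landau equation in the whole space. \emph{SIAM J. Math. Anal.} 56 (2024).
\bibitem[NZ24b]{NZ24b} V. Nersesyan and M. Zhao. Polynomial mixing for the white-forced Navier--Stokes system in the whole space. Preprint, 2024.
\bibitem[Ott09]{Ott09} F. Otto. Optimal bounds on the Kuramoto--Sivashinsky equation. \emph{J. Funct. Anal.} 257 (2009).
\bibitem[Sin91]{Sin91} Ya. G. Sinai. Two results concerning asymptotic behavior of solutions of the Burgers equation with force. \emph{J. Stat. Phys.} 64 (1991).
\bibitem[Tar79]{Tar79} L. Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}. Pitman, 1979.
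\bibitem[Vil09]{Vil09} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem[Wan99]{Wan99} B. Wang. Attractors for reaction-diffusion equations in unbounded domains. \emph{Physica D} 128 (1999).
\bibitem[Zha26]{Zha26} M. Zhao. Polynomial mixing for infinite-energy solutions of the white-forced Navier--Stokes equation in an infinite pipe. arXiv:2610.15216.
\end{thebibliography}
\end{document}
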